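# Global spectra for arbitrary families, stability without representations, and the Gepner–Nikolaus problem

Claude

*Autonomous unpublished manuscript*

## 1. Results

"Category" means ∞-category, subgroups are closed, and [BL] is the source paper of Brink and Lenz.

A *family* $\mathcal F$ is a nonempty class of compact Lie groups closed under isomorphisms and subgroups. Closure under quotients or products is not assumed. An *$\mathcal F$-global category* is a functor $D\colon \mathrm{Glo}_{\mathcal F}^{op}\to\mathrm{CAT}$, and I write $D_G=D(BG)$. A pointed, equivariantly cocomplete $D$ is *representation stable* if $S^V\otimes-$ is an equivalence of $D_G$ for every $G\in\mathcal F$ and every $G$-representation $V$. Further terminology is recalled in §2.

### The best previous results

1. The main theorem of [BL] (Theorem 5) says that, for the family of all compact Lie groups, global spectra $\underline{\mathrm{Sp}}_{gl}$ form the free representation stable, globally presentable global category. The finite-group version is due to Cnossen–Lenz–Linskens [CLL1] and Linskens [Li]. For other families, [BL] proves only an unstable theorem.
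2. For finite groups, representation stability is equivalent to stability together with Wirthmüller isomorphisms (Hilman–Linskens [HL]). For compact Lie groups, Cnossen [Cn] characterizes it by twisted ambidexterity in the symmetric monoidal case.
3. Linskens–Nardin–Pol [LNP] describe global spectra, the value at the trivial group, as a partially lax limit. Linskens [Li] computes certain relative cocompletions by such limits, and so describes $G$-global spectra for finite groups.
4. Gepner and Nikolaus announced that global spectra are the free "stable" module over global spaces. Their argument had a gap. The last remark of [BL, §7] leaves the claim open and suspects that it fails.

I had no access to the literature. These attributions rest on [BL] and on memory, and I know of no later improvement.

### What is new

Call a map $f$ of orthogonal $G$-spectra an *$\mathcal F$-equivalence* if $\phi^*f$ is an $H$-equivariant stable equivalence for every $\phi\colon H\to G$ with $H\in\mathcal F$. Localizing at these maps defines an $\mathcal F$-global category $\underline{\mathrm{Sp}}^{\mathcal F}_{gl}$. When $\mathcal F$ is also closed under quotients, its value at the trivial group is Schwede's category of $\mathcal F$-global spectra.

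If $D_G$ is stable, let $P_G\subset D_G$ be the smallest stable subcategory closed under colimits that contains $i_!D_H$ for every proper subgroup $i\colon H\hookrightarrow G$.

**Theorem A.** *For every family $\mathcal F$, the $\mathcal F$-global category $\underline{\mathrm{Sp}}^{\mathcal F}_{gl}$ is globally presentable and representation stable. For a globally cocomplete $\mathcal F$-global category $D$, the following are equivalent.*

1. *Evaluation at $\mathbb S$ is an equivalence $\underline{\mathrm{Fun}}^{cc}(\underline{\mathrm{Sp}}^{\mathcal F}_{gl},D)\to D$.*
2. *$D$ is representation stable.*

*If $D$ is globally presentable, they are also equivalent to:*

3. *Every $D_G$ is stable, and $i_*D_H\subset P_G$ for every proper subgroup $i\colon H\hookrightarrow G$.*

*The equivalence of (2) and (3) holds for every equivariantly presentable $D$.*

The main theorem of [BL] is (1)⇔(2) for the family of all groups. Condition (3) is new for that family too. It mentions no representation, dualizing object or monoidal structure. For example, it holds if each $D_G$ is stable and each $i_*c$ is abstractly equivalent to some $i_!c'$.

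The second theorem computes the universal object.

**Theorem B.** *Let $S\subset T$ be any cleft and $C$ an $S$-presentable $T$-category. Let $\widehat C(X)$ be the category of coherent systems of objects $x_a\in C(A)$, for $A\in T$ and $a\colon A\to X$, with maps $f^*x_a\to x_{af}$ that are invertible for $f\in S$.*

*Then $\widehat C$ is $T$-presentable, and for every $T$-presentable $D$ the inclusion $I\colon C\to\widehat C$ induces an equivalence*
$$\mathrm{Fun}^L_T(\widehat C,D)\simeq\mathrm{Fun}_T^{S\text{-}cc}(C,D).$$
*For $C\colon G\mapsto\mathrm{Sp}_G$ on $\mathrm{Glo}_{\mathcal F}$, with $S$ the injections, one has $\widehat C\simeq\underline{\mathrm{Sp}}^{\mathcal F}_{gl}$.*

The third theorem determines exactly which spheres must be inverted. A *system* $\mathcal R$ consists of classes $\mathcal R(G)$ of $G$-representations, for $G\in\mathcal F$. It is required to contain a nonzero representation and to be closed under isomorphism and under restriction along all homomorphisms between groups in $\mathcal F$. It *separates* $H<G$ if $V^H\ne V^G$ for some $V\in\mathcal R(G)$. A pointed $D$ is *$\mathcal R$-stable* if the spheres of $\mathcal R$ act invertibly.

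**Theorem C.** *For systems $\mathcal R$ and $\mathcal R'$, the following are equivalent.*

* (a) *Every $\mathcal R$-stable equivariantly presentable $\mathcal F$-global category is $\mathcal R'$-stable.*
* (b) *The same holds for globally presentable ones.*
* (c) *$\mathcal R$ separates every pair that $\mathcal R'$ separates.*

*In particular, $\underline{\mathrm{Sp}}^{\mathcal F}_{gl}$ is the free $\mathcal R$-stable globally presentable category on $\mathbb S$ if and only if $\mathcal R$ separates all pairs $H<G$.*

The last theorem settles the Gepner–Nikolaus problem. Put $\mathrm{Spc}_{gl}=\mathrm{PSh}(\mathrm{Glo})$. For a pointed $\mathrm{Spc}_{gl}$-module $M$ in $\mathrm{Pr}^L$, put
$$M_G=\big((\mathrm{Spc}_{gl})_{/BG}\big)_*\otimes_{\mathrm{Spc}_{gl}}M .$$
Gepner and Nikolaus call $M$ stable if $\Sigma^V$ is invertible on $M_G$ for all $G$ and $V$.

**Theorem D.** *If $\Sigma^V\colon M_G\to M_G$ is essentially surjective for a single $G$ and a single $V$ with $V^G\neq V$, then $M\simeq0$.*

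*Hence the only Gepner–Nikolaus stable module is zero, and the announced universal property is false. No nonzero representation stable, globally presentable global category comes from a $\mathrm{Spc}_{gl}$-module. In particular, $\underline{\mathrm{Sp}}_{gl}$ does not.*

**Credit.** The formula in Theorem B, and the idea of combining it with stabilization, come from [LNP] and [Li]. Section 5 uses classical Euler class and isotropy separation arguments. Theorem C is an analogue of Lewis's change-of-universe theorem [Le]. I use Theorems 4 and 5 of [BL] as input and do not reprove them.

## 2. Conventions and quoted results

For a small category $T$, a *$T$-category* is a functor $T^{op}\to\mathrm{CAT}$, extended by limits to $\mathrm{PSh}(T)^{op}$. Restriction is written $f^*$, with adjoints $f_!\dashv f^*\dashv f_*$ when they exist. "Mate" means Beck–Chevalley map. I use freely that mates are compatible with pasting, and that a transformation of left adjoints is invertible exactly when its conjugate is.

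**(Q1) Clefts** ([CLL2]; [BL, §§1.2, 3.4]). A cleft is a certain kind of wide subcategory $S\subset T$. The right class of any factorization system is a cleft.

For $B\in T$, call $Z\to B$ *admissible* if it is a colimit in $\mathrm{PSh}(T)_{/B}$ of maps $A_k\to B$ in $S$. For a cleft, such maps are stable under pullback along maps of $T$. A general map of presheaves is admissible if its pullbacks to representables are.

A $T$-category is *$S$-cocomplete* if:

* its values are cocomplete and its restrictions are cocontinuous;
* for admissible $u$, the left adjoints $u_!$ exist and satisfy base change along all maps.

It suffices to check the second condition over representables. The $T$-category is *$S$-presentable* if its values are also presentable. A $T$-functor is *$S$-cocontinuous* if it is fibrewise cocontinuous and commutes with $s_!$ for $s\in S$. It then commutes with $u_!$ for all admissible $u$.

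Surjections and injections form a factorization system on $\mathrm{Glo}$ [LNP], and it restricts to $T=\mathrm{Glo}_{\mathcal F}$. "Equivariantly" refers to the cleft $\mathrm{Orb}$ of injections, and "globally" to $S=T$.

**(Q2) Adjoints** (Martini–Wolf; [BL, §1.2]). A $T$-functor has a left or right adjoint if and only if it has one fibrewise and the mates with respect to restrictions are invertible. Between $T$-presentable categories, the $T$-cocontinuous functors are the left adjoints.

**(Q3) Tensors** ([BL, Theorem 2 and §5.1]). Pointed admissible objects act on every pointed $S$-cocomplete $C$. The action is the unique $T$-functor that is unital and $S$-cocontinuous in the first variable. It is also $S$-cocontinuous in the second variable, and $S$-cocontinuous functors preserve it.

For $\mathrm{Orb}\subset\mathrm{Glo}$, the admissible objects over $BG$ are the $G$-spaces, compatibly with restriction. A $G$-space $X$ corresponds to the presheaf $\phi\mapsto X^{\mathrm{im}\,\phi}$ on $\mathrm{Glo}_{/BG}$. The same description applies to $\mathrm{Glo}_{\mathcal F}$, since $\mathcal F$ is closed under subgroups.

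**(Q4) Abstract stabilization** ([BL, §§4.3, 5.3]). There is a representation stable, globally presentable $\mathcal F$-global category $U$ with a global section having the following property. For globally cocomplete $D$, evaluation $\underline{\mathrm{Fun}}^{cc}(U,D)\to D$ is an equivalence if and only if $D$ is representation stable.

**(Q5) Spectra** ([BL, Theorems 4 and 5, §7.4]). For the family of all groups, $\underline{\mathrm{Sp}}\colon G\mapsto \mathrm{Sp}_G$ is the free representation stable, equivariantly presentable global category on $\mathbb S$. Likewise, $\underline{\mathrm{Sp}}_{gl}$ is the free representation stable, globally presentable one.

There is an equivariantly cocontinuous functor $\underline{\mathrm{Sp}}\to\underline{\mathrm{Sp}}_{gl}$ preserving $\mathbb S$. Its right adjoint at $G$ inverts exactly the $G$-equivariant stable equivalences.

## 3. Relative cocompletion

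Fix a cleft $S\subset T$ and an $S$-presentable $C$.

### Lax sections

Let $\int K\to T^{op}$ denote the cocartesian unstraightening of a $T$-category $K$, and put
$$\mathrm{Lax}(K,C)=\mathrm{Fun}_{/T^{op}}(\textstyle\int K,\int C).$$
I use the same letter for a $T$-functor and its unstraightening.

The category $\int K$ is a weighted colimit of $K$, namely its oplax colimit [GHN, §7]. So $\int$ preserves colimits as a functor to $\mathrm{CAT}_{/T^{op}}$, and therefore has a right adjoint. It also commutes with $-\times[n]$. We obtain a $T$-category $C^{lax}$ and a functor $e\in\mathrm{Lax}(C^{lax},C)$ such that composition with $e$ gives
$$\mathrm{Fun}_T(K,C^{lax})\simeq\mathrm{Lax}(K,C).\tag{3.1}$$

Taking $K$ to be a presheaf $X$ gives
$$C^{lax}(X)=\mathrm{Fun}_{/T^{op}}\big((T_{/X})^{op},\textstyle\int C\big).$$
An object $x$ has components $x_a\in C(A)$ and structure maps $f^*x_a\to x_{af}$. Restriction is precomposition, and $e$ sends $x\in C^{lax}(A)$ to $x_{id}$. We define $\widehat C\subset C^{lax}$ as the full $T$-subcategory on the objects whose structure maps are invertible for $f\in S$.

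Let $I\colon C\to C^{lax}$ correspond under (3.1) to the identity. It is the inclusion of the cocartesian sections, so it is fully faithful and lands in $\widehat C$.

For $A\in T$, the object $id_A$ is initial in $(T_{/A})^{op}$. Cocartesian sections are thus relative left Kan extensions from it [HTT, §4.3.2]. Hence $e$ induces
$$\hom(Ic,x)\simeq\hom(c,x_{id})\qquad(c\in C(A),\ x\in C^{lax}(A)).\tag{3.2}$$
Since $I$ preserves cocartesian edges, (3.2) applied to $f^*c$ gives the same equivalence for maps lying over any $f$. So $id\simeq eI$ is the unit of an adjunction $I\dashv e$ relative to $T^{op}$.

**Lemma 3.1.** *$C^{lax}$ is $T$-presentable. Limits and colimits in $C^{lax}(X)$ are componentwise. For $f\colon X\to Y$, the left adjoint $f_\sharp$ of $f^*$ is given at $b\colon B\to Y$ by*
$$(f_\sharp x)_b=\operatorname*{colim}_{a\in X(B)\times_{Y(B)}\{b\}}x_a.\tag{3.3}$$

*Proof.* The map $\int C\to T^{op}$ is a presentable fibration. Its categories of sections are therefore presentable, with componentwise limits and colimits [HTT, 5.5.3.17, 5.1.2.2]. So $f^*$ has both adjoints.

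The left adjoint is relative left Kan extension along $(T_{/X})^{op}\to(T_{/Y})^{op}$. This functor is a left fibration, so its fibre over $b$ is cofinal in the comma category over $b$. That gives (3.3). Base change follows, since the indexing spaces in (3.3) are unchanged by pullback. ∎

By conjugation, the right adjoints $f_*$ in $C^{lax}$ also satisfy base change.

For $u\colon Z'\to Z$ admissible and $c\in C(Z')$, consider the mate
$$\beta_{u,c}\colon u_\sharp Ic\to Iu_!c .$$
Let $u'$ be the pullback of $u$ along a map $f$, and let $c'$ be the pullback of $c$. Base change in $C$ and in $C^{lax}$ gives
$$f^*\beta_{u,c}\simeq\beta_{u',c'}.\tag{3.4}$$

**Lemma 3.2.**

* (a) *An object $x\in C^{lax}(X)$ lies in $\widehat C(X)$ if and only if it is local for all maps $a_\sharp\beta_{s,c}$, where $s\colon B'\to B$ is in $S$, $a\colon B\to X$ and $c\in C(B')$.*
* (b) *Every $x\in\widehat C(Z)$ is $\beta_{u,c}$-local, for every admissible $u\colon Z'\to Z$ and every $c\in C(Z')$.*

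*Proof.* First let $Z=B$ be representable and $x\in C^{lax}(B)$. Write $u$ as a colimit of maps $s_k\colon A_k\to B$ in $S$.

The object $Ix_{id}$ is $\beta_{u,c}$-local because $I$ is fully faithful. By (3.2), the counit $Ix_{id}\to x$ induces an equivalence on $\hom(Iu_!c,-)$. On $\hom(u_\sharp Ic,-)=\hom(Ic,u^*-)$ it induces, again by (3.2), the limit over $k$ of the maps
$$\hom(c|_{A_k},s_k^*x_{id})\to\hom(c|_{A_k},x_{s_k}).$$
So $x$ is $\beta_{u,c}$-local exactly when this limit is an equivalence.

Taking $u=s$ and applying this to $a^*x$ proves (a), by the Yoneda lemma. The computation also proves (b) for representable $Z$. For general $Z$, the map $\hom(\beta_{u,c},x)$ is the limit of the maps $\hom(b^*\beta_{u,c},b^*x)$ over $b\colon B\to Z$. These are equivalences by (3.4) and the representable case. ∎

**Lemma 3.3.** *$\widehat C$ is $T$-presentable and $I\colon C\to\widehat C$ is $S$-cocontinuous. The objects $a_!Ic$, for $a\colon A\to X$ with $A\in T$ and $c\in C(A)$, generate $\widehat C(X)$ under colimits.*

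*Proof.* For $s\in S$, the functor $s^*$ of $C$ preserves limits and colimits. So $\widehat C(X)$ is closed under both in $C^{lax}(X)$. It is cut out by requiring a set of transformations between cocontinuous functors to be invertible. It is therefore a pullback in $\mathrm{Pr}^L$, hence presentable. Consequently every restriction functor of $\widehat C$ has both adjoints.

Next, $f_*\colon C^{lax}(X)\to C^{lax}(Y)$ preserves $\widehat C$. Indeed, by base change and (3.4), each map $f^*a_\sharp\beta_{s,c}$ has the form $a'_\sharp\beta_{u,c'}$ with $u$ admissible. Every $x\in\widehat C(X)$ is local for it, by Lemma 3.2(b). So $f_*x\in\widehat C(Y)$, by Lemma 3.2(a).

Thus the right adjoints in $\widehat C$ satisfy base change for all pullback squares. By conjugation, so do the left adjoints. This proves that $\widehat C$ is $T$-presentable.

The functor $I$ is fibrewise cocontinuous by (3.2). By Lemma 3.2(b), the canonical map $\hom(Is_!c,x)\to\hom(Ic,s^*x)$ is an equivalence for $x$ in $\widehat C$. So $I$ commutes with $s_!$.

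Finally, $a_!Ic$ corepresents $x\mapsto\hom(c,x_a)$. These functors are jointly conservative, even when $c$ ranges only over sets of generators. So these objects generate. ∎

### The universal property in Theorem B

Let $D$ be $T$-presentable.

**Restriction along $I$ is fully faithful.** Let $L,L'\colon\widehat C\to D$ be left adjoints, let $L\dashv N$, and put $Q=NL'$. By adjunction and (3.1), the map $\mathrm{Nat}(L,L')\to\mathrm{Nat}(LI,L'I)$ is identified with
$$I^*\colon\hom_{\mathrm{Lax}(\widehat C,C)}(e,eQ)\to\hom_{\mathrm{Lax}(C,C)}(eI,eQI).$$
The relative adjunction $I\dashv e$ induces an adjunction $e^*\dashv I^*$ between precomposition functors, and its unit is invertible. So $I^*$ is an equivalence on maps out of any object in the image of $e^*$. This applies to $e=e^*(id)$.

**Restriction along $I$ is essentially surjective.** Let $F\colon C\to D$ be $S$-cocontinuous. Its fibrewise right adjoints $R_A$ assemble into a relative right adjoint $R\in\mathrm{Lax}(D,C)$, by the dual of [HA, 7.3.2.6]. For $s\in S$, the mate $s^*R\to Rs^*$ is conjugate to $s_!F\to Fs_!$, hence invertible. By (3.1), $R$ therefore defines a $T$-functor
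$$N\colon D\to\widehat C,\qquad (Nd)_a=R_A(a^*d).\tag{3.5}$$
Also by (3.1), the unit $id\to RF$ defines a transformation of $T$-functors $\alpha\colon I\to NF$. It induces a map
$$\hom(Fc,d)\to\hom(Ic,Nd).\tag{3.6}$$
Over $A\in T$, this is the adjunction equivalence of $F_A\dashv R_A$, by (3.2). Passing to limits shows that (3.6) is an equivalence over every presheaf $X$.

By (3.5), each $N_X$ is accessible and preserves limits, so it has a left adjoint $L_X$. By (3.6), $\alpha$ induces $L_XI\simeq F$. By (Q2), it remains to show that the mate
$$\theta_f\colon L_Xf^*\to f^*L_Y$$
is invertible for every $f\colon X\to Y$.

On an object $Ic$, the compatibility of $\alpha$ with restriction identifies $\theta_f$ with the equivalence $Ff^*c\simeq f^*Fc$.

Now let $a\colon A\to Y$, and let $a'\colon A\times_YX\to X$ and $f'\colon A\times_YX\to A$ be the projections. Since $N$ commutes with restriction, $L$ commutes with $a_!$ and $a'_!$. Pasting of mates identifies the two composites
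$$La'_!f'^*\xrightarrow{\ \sim\ }Lf^*a_!\xrightarrow{\theta_fa_!}f^*La_!,
\qquad
a'_!Lf'^*\xrightarrow{a'_!\theta_{f'}}a'_!f'^*L\xrightarrow{\ \sim\ }f^*a_!L .$$
The marked equivalences are base change in $\widehat C$ and in $D$. Hence $\theta_f$ is invertible on the generators $a_!Ic$. Its source and target preserve colimits, so it is invertible. ∎

The last assertion of Theorem B is proved in the next section.

## 4. The universal property for every family

Let $j\colon\mathrm{Glo}_{\mathcal F}\hookrightarrow\mathrm{Glo}$ be the inclusion. Write $j^*$ for restriction, both of presheaves and of global categories. On categories, its right adjoint is given by $(j_*D)(X)=D(j^*X)$, and $j^*j_*\simeq id$.

**Lemma 4.1.** *Let $C$ be a global category and $D$ an $\mathcal F$-global category, both equivariantly presentable. Then $j^*C$ and $j_*D$ are equivariantly presentable, the unit $\eta\colon C\to j_*j^*C$ is equivariantly cocontinuous, and*
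$$\mathrm{Fun}^{\mathrm{Orb}\text{-}cc}(j^*C,D)\simeq\mathrm{Fun}^{\mathrm{Orb}\text{-}cc}(C,j_*D).$$
*Both $j^*$ and $j_*$ preserve representation stability.*

*Proof.* Let $G\in\mathcal F$ and let $Z\to BG$ be admissible. As $\mathcal F$ is closed under subgroups, $Z$ is a colimit of objects of $\mathrm{Glo}_{\mathcal F}$. So $j^*Z\to BG$ is admissible, and $\eta$ is an equivalence at $Z$. Every admissible object over $BG$ in $\mathrm{PSh}(\mathrm{Glo}_{\mathcal F})$ arises in this way.

Restriction of presheaves preserves colimits and pullbacks, so it preserves admissible maps. It follows from (Q1) that $j^*$ and $j_*$ preserve equivariant presentability and equivariant cocontinuity.

The unit $\eta$ is fibrewise cocontinuous. Its mate for an injection $s$ can be tested after restriction to each $BG$ with $G\in\mathcal F$, because these restrictions are jointly conservative in $j_*j^*C$. By base change, it becomes the mate for an admissible map $Z\to BG$. That mate is invertible, since $\eta$ is an equivalence at both $Z$ and $BG$. So $\eta$ is equivariantly cocontinuous, and the adjunction equivalence restricts as claimed.

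Finally, $j^*$ preserves the action of (Q3), by uniqueness. On
$$(j_*D)_G=\lim_{\phi\colon BH\to BG,\ H\in\mathcal F}D_H,$$
the functor $S^V\otimes-$ is the limit of the functors $S^{\phi^*V}\otimes-$. This proves the last claim. ∎

**Lemma 4.2.** *For $C$ as above, restriction of sections $r\colon\widehat C(X)\to\widehat{j^*C}(j^*X)$ has a fully faithful right adjoint.*

*Proof.* Restriction of sections is a global functor $r\colon C^{lax}\to j_*\big((j^*C)^{lax}\big)$. At each $X$ it has a fully faithful right adjoint $r_*$, given by relative right Kan extension along a full inclusion. We must show that $r_*$ carries $\widehat{j^*C}(j^*X)$ into $\widehat C(X)$.

By (3.3), $r$ commutes with every $f_\sharp$. Also $rI\simeq I\eta$, and $\eta$ commutes with $s_!$ by Lemma 4.1. Hence
$$r(a_\sharp\beta_{s,c})\simeq(j^*a)_\sharp\,\beta_{j^*s,\,\eta c}.$$
The map $j^*s$ is admissible, so every $y\in\widehat{j^*C}(j^*X)$ is local for this map, by Lemma 3.2(b). By Lemma 3.2(a), $r_*y\in\widehat C(X)$. ∎

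**Lemma 4.3.** *If $C$ is an equivariantly presentable, representation stable $\mathcal F$-global category, then $\widehat C$ is representation stable.*

*Proof.* Clearly $\widehat C$ is pointed. Fix $G\in\mathcal F$ and a $G$-representation $V$. Restrict $C$ and $\widehat C$ to $T'=(\mathrm{Glo}_{\mathcal F})_{/BG}$, with its induced factorization system. The construction $C\mapsto\widehat C$ commutes with this restriction, because slices of $T'$ are slices of $\mathrm{Glo}_{\mathcal F}$.

By (Q3), $S^V\otimes-$ defines an endofunctor $\sigma$ of $C|_{T'}$ and a $T'$-cocontinuous endofunctor $\hat\sigma$ of $\widehat C|_{T'}$, with $\hat\sigma I\simeq I\sigma$. At $\phi\colon H\to G$, the functor $\sigma$ is $S^{\phi^*V}\otimes-$. So $\sigma$ is an equivalence. By the universal property of §3 over $T'$, its cocontinuous extension $\hat\sigma$ is an equivalence as well. ∎

**Proof of Theorem A, (1)⇔(2), and of the last assertion of Theorem B.** Put $E_{\mathcal F}=\widehat{j^*\underline{\mathrm{Sp}}}$. It is globally presentable and representation stable, by Lemmas 3.3, 4.1 and 4.3. For any $D$ with these two properties, §3, Lemma 4.1 and (Q5) give
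$$\mathrm{Fun}^L(E_{\mathcal F},D)\simeq\mathrm{Fun}^{\mathrm{Orb}\text{-}cc}(j^*\underline{\mathrm{Sp}},D)\simeq\mathrm{Fun}^{\mathrm{Orb}\text{-}cc}(\underline{\mathrm{Sp}},j_*D)\simeq D_1 .$$
The composite is evaluation at $I\mathbb S$. By the Yoneda lemma, $E_{\mathcal F}$ is the object $U$ of (Q4). It remains to identify it with $\underline{\mathrm{Sp}}^{\mathcal F}_{gl}$.

Apply this first to the family of all groups. By (Q5), the extension $\widehat{\underline{\mathrm{Sp}}}\to\underline{\mathrm{Sp}}_{gl}$ of $\underline{\mathrm{Sp}}\to\underline{\mathrm{Sp}}_{gl}$ is an equivalence. Its inverse is the functor $N$ of (3.5), so $(NX)_\phi=R_H\phi^*X$ for $\phi\colon H\to G$. Here $R_H$ inverts exactly the $H$-equivariant stable equivalences.

For general $\mathcal F$, consider the $\mathcal F$-global functor
$$rN\colon j^*\underline{\mathrm{Sp}}_{gl}\to E_{\mathcal F}.$$
It is a localization at each $G$, by Lemma 4.2. By the formula for $N$, it inverts exactly the $\mathcal F$-equivalences. So it induces an equivalence $\underline{\mathrm{Sp}}^{\mathcal F}_{gl}\simeq E_{\mathcal F}$ taking $\mathbb S$ to $I\mathbb S$. ∎

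## 5. Stability without representations

Let $D$ be an equivariantly presentable $\mathcal F$-global category with every $D_G$ stable. For a pointed $G$-space $X$, let $[X,-]$ be the right adjoint of $X\otimes-$ on $D_G$. For a subgroup $i\colon H\hookrightarrow G$, (Q3) gives
$$G/H_+\otimes-\simeq i_!i^*,\qquad i^*(X\otimes-)\simeq i^*X\otimes i^*(-),\qquad i_!(i^*X\otimes-)\simeq X\otimes i_!(-).$$
Passing to right adjoints gives, naturally in $X$,
$$[G/H_+,-]\simeq i_*i^*,\qquad[X,i_*-]\simeq i_*[i^*X,-],\qquad i^*[X,-]\simeq[i^*X,i^*-].\tag{5.1}$$

Write $\Sigma^V\dashv\Omega^V$ for the adjunction given by $S^V$, with unit $\eta$ and counit $\epsilon$. The cofibre sequence $S(V)_+\to S^0\to S^V$ induces conjugate transformations $a\colon d\to\Sigma^Vd$ and $a^*\colon\Omega^Vd\to d$. They satisfy
$$\mathrm{cofib}(a)=\Sigma S(V)_+\otimes d,\qquad\mathrm{cofib}(a^*)=[S(V)_+,d],\qquad a^*\circ\eta\simeq a,\qquad\epsilon\circ a\simeq a^*.\tag{5.2}$$

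The unit sphere $S(V)$ is a finite $G$-CW complex [Il], and each of its cells $G/H\times D^n$ has $V^H\ne0$. If $V^G=0$, all these $H$ are proper, so $\mathrm{cofib}(a)\in P_G$.

Suspension is invertible on $D$. So in the next two lemmas we may discard the trivial summand of the representation.

**Lemma 5.1.** *If $\Sigma^V$ is invertible on $D_G$ and $V^H\ne V^G$, then $i_*D_H\subset P_G$.*

*Proof.* Assume $V^G=0$, so that $V^H\ne0$. Since $\epsilon$ is invertible, (5.2) shows that the cofibre of $a^*\colon\Omega^Vd\to d$ lies in $P_G$ for every $d$.

The map $S^0\to S^V$ is $H$-equivariantly null. For $d=i_*c$, the middle equivalence of (5.1) therefore shows that $a^*$ is null. So $d$ is a retract of $\mathrm{cofib}(a^*)$. As $P_G$ is closed under colimits, it is closed under retracts, and $d\in P_G$. ∎

**Lemma 5.2.** *Let $W$ be a $G$-representation. Suppose that $\Sigma^W$ is invertible on $D_H$ for every proper subgroup $H$, and that $i_*D_H\subset P_G$ whenever $W^H\neq W^G$. Then $\Sigma^W$ is invertible on $D_G$.*

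*Proof.* Assume $W^G=0$. By (5.1), $[S(W)_+,d]$ is built from finitely many shifts of objects $i_*i^*d$ with $W^H\neq0$. So it lies in $P_G$.

Thus both $a$ and $a^*$ have cofibre in $P_G$ at every object. Maps with cofibre in $P_G$ satisfy two-out-of-three. By (5.2), the cofibre $z$ of any component of $\eta$ or $\epsilon$ lies in $P_G$.

By the last equivalence of (5.1), $i^*$ carries $\eta$ and $\epsilon$ to the unit and counit on $D_H$. These are invertible for proper $H$, so $i^*z=0$ for all such $H$. Hence $z$ is right orthogonal to every object induced from a proper subgroup, and therefore to all of $P_G$. Since $z\in P_G$, we get $z=0$. ∎

**Proof of Theorem A, (2)⇔(3).** Assume (2). The trivial representation shows that each $D_G$ is stable. If $H<G$ is proper, the Peter–Weyl theorem gives a representation $V$ with $V^H\ne V^G$. Lemma 5.1 then gives (3).

Assume (3). A compact Lie group has no infinite strictly descending chain of subgroups. So Lemma 5.2 gives (2) by induction over subgroups. This completes the proof of Theorem A. ∎

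**Proof of Theorem C.**

*(c)⇒(a).* Let $D$ be $\mathcal R$-stable. Restrict a nonzero member of $\mathcal R$ along trivial homomorphisms. This shows that every $\mathcal R(G)$ contains a nonzero trivial representation, so every $D_G$ is stable.

Let $W\in\mathcal R'(G)$. By induction, $\Sigma^W$ is invertible on $D_H$ for all proper $H$. If $W^H\ne W^G$, then (c) and Lemma 5.1 give $i_*D_H\subset P_G$. By Lemma 5.2, $\Sigma^W$ is invertible on $D_G$.

*(a)⇒(b).* This is immediate.

*(b)⇒(c).* Suppose that $W\in\mathcal R'(G)$ has $W^H\ne W^G$, but that $\mathcal R$ does not separate $H<G$. Put $T=\mathrm{Glo}_{\mathcal F}$, and let $u\colon J=[1]\to T$ classify $BH\to BG$. Define
$$D(X)=\mathrm{Fun}\big((J_{/u^*X})^{op},\mathrm{Sp}\big).$$
This is the composite of $u^*\colon\mathrm{PSh}(T)\to\mathrm{PSh}(J)$ with the $J$-presentable category $(\mathrm{const}\,\mathrm{Sp})^{lax}$ of Lemma 3.1. Since $u^*$ preserves colimits and pullbacks, $D$ is globally presentable.

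Pointed presheaves act on $D$ by the objectwise smash product. This action is unital, and (3.3) shows that it is $T$-cocontinuous in the first variable. So it is the action of (Q3). For a $K$-representation $V$, the sphere $S^V$ therefore acts on $D_K$ by smashing with the diagram of spectra
$$\phi\mapsto\Sigma^\infty S^{V^{\mathrm{im}\,\phi}}.$$

Up to equivalence, the noninvertible arrows of $J_{/u^*BK}$ are the arrows $\phi|_H\to\phi$ for $\phi\colon G\to K$. The diagram sends such an arrow to the map induced by the inclusion $V^{\phi(G)}\subset V^{\phi(H)}$.

If $V\in\mathcal R(K)$, then $\phi^*V\in\mathcal R(G)$, so this inclusion is an equality. The diagram is then a local system of invertible spectra, and hence is invertible. Thus $D$ is $\mathcal R$-stable.

Suppose $\Sigma^W$ were invertible on $D_G$. Then the diagram of $W$ would have an inverse for the objectwise smash product. Evaluate at the arrow with $\phi=id_G$. The map $\Sigma^\infty S^{W^G}\to\Sigma^\infty S^{W^H}$, smashed with some other map, would be equivalent to $id_{\mathbb S}$. But this map is null, since $\dim W^G<\dim W^H$. So $D$ is not $\mathcal R'$-stable, and (b) fails.

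For the last assertion of the theorem, let $\mathcal R'$ consist of all representations and apply Theorem A. ∎

**Examples.**

* For the family of finite $p$-groups, it suffices to invert one nontrivial representation of $C_p$ together with its pullbacks. Indeed, every proper subgroup of a $p$-group lies in the kernel of a surjection onto $C_p$.
* For the family of all compact Lie groups, no system generated by finitely many representations suffices. For large odd $n$, the simple group $SO(n)$ has only trivial homomorphisms to the finitely many groups involved. So the system does not separate $1<SO(n)$.

## 6. Proof of Theorem D

Write $V=V^G\oplus V'$. If $\Sigma^V$ is essentially surjective, so is $\Sigma^{V'}$. We may therefore assume $V^G=0$ and $V\ne0$.

Let $k\colon Z\hookrightarrow\mathrm{Glo}_{/BG}$ be the full subcategory on the *surjective* homomorphisms to $G$. Put
$$\mathcal B=\mathrm{PSh}(\mathrm{Glo}_{/BG})=(\mathrm{Spc}_{gl})_{/BG},\qquad\mathcal Z=\mathrm{PSh}(Z).$$
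Let $\pi\colon BG\to B1$ and $\iota\colon B1\to BG$ be the evident maps. The functors
$$\pi^*\colon\mathrm{Spc}_{gl}\to\mathcal B,\qquad k^*\colon\mathcal B\to\mathcal Z,\qquad\iota^*\colon\mathcal B\to\mathrm{Spc}_{gl}$$
preserve colimits and products, and $\iota^*\pi^*\simeq id$. So they are maps of commutative $\mathrm{Spc}_{gl}$-algebras in $\mathrm{Pr}^L$.

**Step 1: the adjunction $k_!\dashv k^*$ is $\mathrm{Spc}_{gl}$-linear.** By [HA, §7.3.2], it suffices to show that the projection map
$$k_!(k^*\pi^*X\times Y)\to\pi^*X\times k_!Y$$
is invertible for all $X\in\mathrm{Spc}_{gl}$ and $Y\in\mathcal Z$. Since $k_!$ is fully faithful, this map is the counit $k_!k^*\to id$ at $\pi^*X\times k_!Y$. So we must show that this object lies in the essential image of $k_!$.

That image is closed under colimits. We may thus assume that $X=BK$ and that $Y$ is represented by a surjection $H\to G$. Products in $\mathrm{Glo}$ are products of groups [BL, §3.3]. Hence $\pi^*X\times k_!Y$ is represented by the composite $K\times H\to H\to G$. This composite is again surjective, as required.

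The terminal object $id_{BG}$ lies in $Z$, so $k_!1\simeq1$. It follows that $\pi^*\simeq k_!k^*\pi^*$ as $\mathrm{Spc}_{gl}$-linear functors.

**Step 2: base change to $M$.** The 2-functor $(-)_*\otimes_{\mathrm{Spc}_{gl}}M$ preserves linear adjunctions. Keep the same names for the induced functors. Step 1 gives, for $m\in M$ and naturally in $d\in M_G$,
$$\hom(\pi^*m,d)\simeq\hom(k^*\pi^*m,k^*d).$$
So $\hom(\pi^*m,-)$ inverts every map that $k^*$ inverts.

Consider $a\colon S^0\to S^V$ in $\mathcal B_*$. At a surjection $\phi$, it is the equivalence $S^0\to S^{V^G}=S^0$. So $k^*a$ is an equivalence. The functor $k^*\colon M_G\to\mathcal Z_*\otimes_{\mathrm{Spc}_{gl}}M$ is $\mathcal B_*$-linear, and therefore inverts $a\otimes d\colon d\to\Sigma^Vd$. Hence
$$\hom(\pi^*m,d)\xrightarrow{\ \sim\ }\hom(\pi^*m,\Sigma^Vd)\qquad\text{for all } m\in M,\ d\in M_G.\tag{6.1}$$

**Step 3: every object of $M$ is zero.** Let $m\in M$. By hypothesis, there is $d\in M_G$ with $\Sigma^Vd\simeq\pi^*m$. By (6.1), the identity of $\pi^*m$ factors through $a\otimes d$.

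Apply $\iota^*\colon M_G\to M$. The identity of $m=\iota^*\pi^*m$ then factors through $\iota^*a\otimes\iota^*d$. But $\iota^*a\colon S^0\to S^{\dim V}$ is null, since $\dim V>0$. So $id_m$ factors through the zero object, and $m\simeq0$. This proves $M\simeq0$.

For the remaining assertions, the last remark of [BL, §7] observes that $M$ is Gepner–Nikolaus stable exactly when the associated global category $G\mapsto(\mathrm{Spc}_{gl})_{/BG}\otimes_{\mathrm{Spc}_{gl}}M$ is representation stable. We have just shown that this forces $M\simeq0$, whereas the category of global spectra is nonzero. ∎
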